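\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Blow-up of small solutions to the Schr\"odinger flow]{Finite time blow-up of small smooth solutions to the Schr\"odinger flow from a smooth bounded domain in $\R^3$ into $\U^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

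\begin{abstract}
We construct a smooth bounded domain in $\R^3$ on which the initial-Neumann boundary value problem of the Schr\"odinger flow into $\U^2$ has smooth solutions that start arbitrarily close to a constant map in $C^\infty$ and blow up in finite time. Thus the local smooth solutions of Chen and Wang need not be global, however small the data. No bubble forms: the solutions stay small in $W^{1,b}$ for every $b<\infty$. The singularity comes from an infinite chain of resonant interactions between high frequency beams trapped by the boundary.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the global behaviour of smooth solutions to the initial-Neumann boundary value problem of the Schr\"odinger flow
\begin{equation}\label{SF}
\begin{cases}
\p_tu=u\times\Delta u,&(x,t)\in\Om\times\R^+,\\
\p_\nu u=0,&(x,t)\in\p\Om\times\R^+,\\
u(\cdot,0)=u_0:\Om\to\U^2,
\end{cases}
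\end{equation}
where $\Om$ is a smooth bounded Euclidean domain. Chen and Wang \cite{CW1,CW2,CW3} proved that \eqref{SF} has unique local regular and smooth solutions if $\dim\Om\le3$. In \cite{CW2} they asked whether these solutions are global, and showed that they are if $\dim\Om=1$. In higher dimensions the most favourable case is that of smooth data close to a constant. We show that in dimension three the answer is negative even in this case.

\subsection{Definitions and background}
Equation \eqref{SF} is the Landau--Lifshitz equation of an isotropic ferromagnet without damping. It is the Hamiltonian flow of the energy $\frac12\int|\nabla u|^2$, and the constant maps are its ground states. In the absence of a boundary, local solutions were obtained by Sulem, Sulem and Bardos \cite{SSB} and by Ding and Wang \cite{DW}. Tu and Zhou \cite{TZ} recently lowered the regularity needed on tori.

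On $\R^d$, $d\ge2$, Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} proved global existence for data which are small in the critical Sobolev space. This rests on dispersion, which a bounded domain lacks. On bounded domains, global smooth solutions are known on an interval \cite{GHLF,CW2}, and global regular solutions are known for small data in two dimensions if damping is added \cite{CF}.

The known singular solutions are large. On $\R^2$ they concentrate a harmonic sphere \cite{MRR,Pe,JXYZ}, and the self-similar solutions of \cite{DTZ,GSZ} have infinite energy. For small data on compact manifolds, instability results for related equations give growth of Sobolev norms. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} obtained large finite growth for the cubic Schr\"odinger equation on $\mathbb T^2$. See \cite{CGIS} for a quasilinear equation and \cite{Ch} for unbounded growth in infinite time. We know of no earlier example, on any domain or manifold, of a Schr\"odinger flow into $\U^2$ that becomes singular from arbitrarily small smooth data.

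\subsection{Main result on finite time blow-up}
Let $\mathbf e=(0,0,1)$.

\begin{thm}\label{main}
Let $s_0>1$, let $\Om_0\subset\R^3$ be a smooth bounded domain, and let $\mathbb B\subset\Om_0$ be a ball. There is a smooth bounded domain $\Om$, obtained from $\Om_0$ by removing finitely many disjoint smoothly embedded closed balls contained in $\mathbb B$, on which \eqref{SF} has a sequence of solutions $u_l\in C^\infty(\bar\Om\times[0,T_l))$, $T_l<\infty$, with the following properties.
\begin{itemize}
\item[$(1)$] $u_l(\cdot,0)\to\mathbf e$ in $C^\infty(\bar\Om)$ as $l\to\infty$.
\item[$(2)$] For each $l$, $\norm{\nabla u_l(t)}_{L^\infty}\to\infty$ and $\norm{u_l(t)}_{H^{s_0}}\to\infty$ as $t\to T_l$.
\item[$(3)$] For every $b<\infty$, $\sup_{t<T_l}\norm{u_l(t)-\mathbf e}_{W^{1,b}}\to0$ as $l\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}\rm
(1) The domain does not depend on $l$, and the data satisfy the compatibility conditions of all orders. So on $\Om$ no smallness assumption in any Sobolev space implies global regularity.

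(2) By the third assertion, $u_l$ stays close to a constant in every H\"older space $C^{0,\beta}$, $\beta<1$. Hence there is no $\varepsilon$-regularity criterion on $\Om$ in terms of the oscillation, the scaled local energy, or the subcritical norms $W^{1,b}$, $3<b<\infty$.

(3) The domain and the data are specially constructed. We do not decide what happens on the round ball, for generic data, or in dimension two.
\end{rem}

Next we outline the proof. The removed balls act as mirrors.
\begin{itemize}
\item[$(1)$] The mirrors trap two sequences of thin ribbon-shaped beams near the planes $x_3=1/k$: travelling beams $A_k$ and standing beams $B_k$. Their time frequencies are comparable to $\kappa^k$, with $\kappa$ slightly less than $2$. Each beam is tuned by an exponentially small deformation of a mirror on a strip of width about $k^{-5}$, so the boundary remains smooth.
\item[$(2)$] A four-wave resonance $2A_k\to A_{k+1}+B_k$ passes almost all the energy of $A_k$ to $A_{k+1}$. Nonlinear frequency shifts would normally stop this transfer. They have opposite signs for travelling and standing beams, and we make them cancel. The ribbons get thinner slightly faster than they lose energy, so the transfer times are summable.
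\item[$(3)$] A second, weak resonance $2A_k\to A_{k-1}+B_{k+p}$ creates the small amount of $B_{k+p}$ needed to start a later transfer. The chain can therefore start from finitely many beams.
\item[$(4)$] We turn this picture into an approximate solution whose error is smaller than the inverse of the Gronwall factor, and solve \eqref{SF} backwards from the blow-up time.
\end{itemize}

Several ideas come from earlier work. Chains of heteroclinic orbits along resonant rectangles are from \cite{CKSTT}. A cascade in which a weak coupling seeds an amplifier appears in Tao's averaged Navier--Stokes equation \cite{Tao}, and a hierarchy of reflected beams appears in Moschidis' proof of an anti-de Sitter instability \cite{Mo}. We use quasimodes on periodic rays, as in \cite{Ra}, and weakly nonlinear geometric optics, as in \cite{CDS}. The backward compactness argument goes back to Merle \cite{Me}, and flatness of the regular part at the singularity to Bourgain and Wang \cite{BW}.

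Section \ref{s:pre} collects preliminary lemmas, and Section \ref{s:dom} constructs the domain. In Section \ref{s:wkb} we reduce \eqref{SF} to an infinite system of ordinary differential equations, which is solved in Section \ref{s:ode}. Theorem \ref{main} is proved in Section \ref{s:pf}.

\section{Preliminary}\label{s:pre}

In the stereographic coordinate $z=(u_1+iu_2)/(1+u_3)$, problem \eqref{SF} reads
\begin{equation}\label{Z}
P(z):=i\p_tz+\Delta z-\mathcal N(z)=0,\qquad \mathcal N(z)=\frac{2\bar z\,\nabla z\cdot\nabla z}{1+|z|^2},\qquad \p_\nu z=0 .
\end{equation}
It is invariant under $z(t)\mapsto\bar z(-t)$. A datum is \emph{compatible to order $m$} if the functions $\p_t^ju|_{t=0}$, $j\le m$, computed from the equation, have vanishing normal derivative.

\subsection{Some preliminary lemmas}
\begin{thm}[Chen--Wang \cite{CW2,CW3}]\label{local}
Let $\Om\subset\R^3$ be a smooth bounded domain, let $m\ge1$, and let $u_0\in H^{2m+3}(\Om,\U^2)$ be compatible to order $m$. Then \eqref{SF} has a unique solution with $\p_t^ju\in L^\infty([0,T_0],H^{2m+3-2j})$, $0\le j\le m+1$, where $T_0>0$ depends only on $\Om$ and $\norm{u_0}_{H^5}$.
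\end{thm}

\begin{lem}\label{energy}
Let $z$ be a smooth solution of \eqref{Z} with $|z|\le1$. Put $\mathbf b=4\bar z\nabla z/(1+|z|^2)$ and $\norm w_z=\norm{w/(1+|z|^2)}_{L^2}$. If $w$ is smooth, $\p_\nu w=0$ and $i\p_tw+\Delta w-\mathbf b\cdot\nabla w=f$, then
\[\Big|\frac d{dt}\norm w_z\Big|\le C\norm{\nabla z}_{L^\infty}^2\norm w_z+\norm f_{L^2}.\]
\end{lem}
\begin{proof}
Let $\varpi=(1+|z|^2)^{-2}$. Since $\nabla\varpi=-\varpi\Re\mathbf b$ and $\mathbf b\cdot\nu=0$, integration by parts gives
\[\frac d{dt}\int\varpi|w|^2=\int\big(\p_t\varpi-\operatorname{div}(\varpi\Im\mathbf b)\big)|w|^2+2\Im\int\varpi\bar wf .\]
Both $\p_t\varpi$ and $\operatorname{div}(\varpi\Im\mathbf b)$ equal $4(1+|z|^2)^{-3}\Im(\bar z\Delta z)+O(|\nabla z|^2)$.
\end{proof}

\subsection{Two resonant rectangles}
For a large integer $p$ let $\kappa$ be the largest root in $(1,2)$ of
\begin{equation}\label{kappa}
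(2-\kappa)\kappa^p=2-\kappa^{-1}.
\end{equation}
Then $\kappa\to2$ as $p\to\infty$. Being an algebraic integer in $(1,2)$, $\kappa$ is irrational.

\begin{lem}\label{rect}
Let $p$ be large, $\om_1=\om_3=1$, $\om_4\in\{\kappa,\kappa^{-1}\}$ and $\om_2=2-\om_4$. There are pairwise non-parallel $\xi_1,\dots,\xi_4\in\R^2$ with $|\xi_j|^2=\om_j$, $\xi_1+\xi_3=\xi_2+\xi_4$ and $\xi_1\cdot\xi_3\ne0$, such that the following hold.
\begin{itemize}
\item[$(1)$] If $d_j$ is the distance to the line $\R\xi_j$, then $d_j^\alpha\le\sum_{i\ne j}d_i^\alpha$ for all $j$ and all $\alpha>1$ close to $1$.
\item[$(2)$] Put $(\xi_5,\om_5)=(-\xi_2,\om_2)$. If $\mathbf n\in\Z^5$, $\sum n_j=1$ and $|\sum n_j\xi_j|^2=\sum n_j\om_j$, then $\mathbf n$ is a standard basis vector modulo $(1,-1,1,-1,0)$.
\end{itemize}
\end{lem}
\begin{proof}
Such quadruples are parametrized by the angle between $\xi_2$ and $\xi_4$. By homogeneity and compactness, (1) holds if $d_j<\sum_{i\ne j}d_i$ off the origin. By piecewise linearity it suffices that, for each line, the sines of its angles with the other three satisfy the strict triangle inequalities.

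If $\om_4=\kappa$, give $\xi_4,\xi_2$ the directions $0^\circ,80^\circ$. The directions of $\xi_1,\xi_3$ tend to $\pm45^\circ$ as $\kappa\to2$, so all the sines exceed $1/2$. If $\om_4=\kappa^{-1}$, take a quadruple close to
\[\xi_{1,3}=(\tfrac12,\pm\tfrac{\sqrt3}2),\qquad \xi_2=(1,\tfrac1{\sqrt2}),\qquad \xi_4=(0,-\tfrac1{\sqrt2}).\]
The four triples of sines are then close to $(.87,.42,.5)$, $(.42,1,.82)$, $(.87,1,.5)$ and $(.5,.82,.5)$. In both cases $\xi_1\cdot\xi_3=\xi_2\cdot\xi_4\neq0$, and all these conditions are open.

For (2), the vectors $v_1=\xi_1-\xi_2$ and $v_2=\xi_3-\xi_2$ are orthogonal. With $s_i=|v_i|^2$ and $D=1-\om_2$ we have $2\xi_2\cdot v_i=D-s_i$. Hence $(s_1,s_2)$ lies on the strictly convex curve $\sum(D-s_i)^2/s_i=4\om_2$, and $s_1+s_2=|\xi_4-\xi_2|^2$ is strictly monotone in the angle. Put $m_1=n_1+n_4$ and $m_2=n_3+n_4$. Then
\[\Big|\sum n_j\xi_j\Big|^2-\sum n_j\om_j=\sum_{i=1}^2m_i(m_i-1+2n_5)s_i+2n_5\big(2(n_5-1)\om_2-(m_1+m_2)D\big).\]
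After countably many angles are excluded, this affine function of $(s_1,s_2)$ vanishes only if all its coefficients do. Since $\om_2/D$ is irrational, this means that $n_5=0$ and $m_1,m_2\in\{0,1\}$, or that $n_5=1$ and $m_1=m_2=0$.
\end{proof}

We fix $p$ so large that also $\kappa^{s_0}>2$ and $2/\kappa<\kappa^{1/400}$. We fix the two quadruples, a common $\alpha\in(1,2)$, and $\theta>0$ with $1+8\theta<\alpha$.

\section{Construction of the domain}\label{s:dom}

\subsection{Mirrors}
We may assume that $\mathbb B$ is centred at $0$. Everything below lies in $\mathbb B$, near the horizontal plane $x_3=0$. A vertical plane mirror turns a bundle of parallel horizontal rays without changing their heights. To change heights we use a two-mirror beam shaper, classical in optics, which we call a \emph{fold}.

Given $t\in\R$ and a small $c>0$, put $d(\zeta)=\zeta/(1+t\zeta)-\zeta$, $X(\zeta)=c^{-1}\int_0^\zeta d$ and $b=(d^2-c^2)/2c$. In the $(x_1,x_3)$-plane consider the curves $(X,\zeta)$ and $(X+b,\zeta+d)$ for small $\zeta$. Their tangent vectors are $(d/c,1)$ and $(1+d')(d/c,1)$, and $|(b,d)|=b+c$. So a ray of direction $(1,0)$ and height $\zeta$ is reflected by the first curve along $(b,d)$, and leaves the second curve in the direction $(1,0)$ at height $\zeta/(1+t\zeta)$. The eikonal $S$ is $x_1$ before and $x_1+c$ afterwards. There is no caustic in between, because the Jacobian is affine along each ray and $1+d'>0$.

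Extend both curves to cylinders in the direction $x_2$, let the rays arrive in the direction $(1,1,0)$, and keep only small pieces of the cylinders around the ray $\zeta=0$ through the origin. This fold maps a parallel horizontal bundle to another one, preserves plane wave fronts, and adds $t$ to $1/x_3$. The functions $(S\pm x_2)/\sqrt2$ and $\zeta$ are orthogonal coordinates on each of its three legs.

Let $\Sigma$ be a segment in the plane $x_3=0$, closed off by two plane mirrors perpendicular to it. Let $y_2$ be the signed horizontal distance to $\Sigma$. Choose two interior points $O,O'$ of $\Sigma$, the \emph{junctions}. Place the quadruple with $\om_4=\kappa$ at $O$ and the other at $O'$, each rotated so that $\xi_2$ is parallel to $\Sigma$. Through each junction draw three short oriented segments, the \emph{passes}, in the directions $\xi_1,\xi_3,\xi_4$. Assign to them the \emph{offsets} $0,0,-1$ at $O$ and $p,p,p+1$ at $O'$. The three passes bound six sectors, of which $\Sigma$ meets two. We can therefore choose signed distances $y_1,y_3,y_4$ to the passes so that
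\begin{equation}\label{sector}
\emptyset\ne\{y_1,y_3,y_4>0\}\subset\{y_2>0\}\ \text{ at }O,\qquad
\emptyset\ne\{y_1,y_3,y_4>0\}\subset\{y_2<0\}\ \text{ at }O'.
\end{equation}

Join the six passes cyclically by six simple polygonal arcs in the plane, with offsets $\frac17,\dots,\frac67$. At each end of each pass insert a small fold whose parameter $t$ is the change of offset there. Put vertical plane mirrors at the vertices of the arcs. The arcs may cross each other and $\Sigma$ transversally away from the vertices, and there are no other crossings except the junctions. Each plane mirror exchanges left and right. By adding a vertex to an arc if necessary, we arrange that the signed distance on each pass is carried to the one chosen on the next. We also let one arc contain two consecutive right angles forming a U. Translating these two mirrors along the arms of the U changes the length of the path and nothing else.

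We now have two \emph{resonators}: this closed polygon, and $\Sigma$ traversed back and forth. Each carries a family of closed billiard rays of a common length $\ell$, labelled by $(y,\zeta)$ near $0$. Here $y$ is the signed horizontal displacement, and the height is $\zeta/(1+t\zeta)$ where the offset is $t$. The offset of $\Sigma$ is $0$. On each leg, slightly extended beyond its mirrors, the Euclidean metric is
\[ds^2+dy^2+J^2d\zeta^2,\]
where $s$ is the eikonal and $J>0$ is smooth. On a mirror the functions $s,y,\zeta,J$ of the two legs agree ($s$ modulo $\ell$). The normal derivatives of $s$ are opposite there, and hence so are those of $y$ and $\zeta$.

Finally, we realize each mirror as part of the boundary of a small smoothly embedded closed ball lying behind it, and remove these balls from $\Om_0$.

\subsection{Parameters}
We choose a large integer $M$, then a large integer $n_0$, and then large integers $K_n$, $n\ge n_0$, with $K_{n+1}\ge K_n^2$. The \emph{level} of $k$ is the number $n=n(k)$ with $K_n\le k<K_{n+1}$, and $n(k)=n_0$ for $k<K_{n_0}$. Set
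\begin{gather*}
\rho=\frac1n,\qquad\si=n^{-M},\qquad r=\lfloor n^{1+8\theta}\rfloor,\\
N_k=\kappa^{k/2},\qquad G_k=\exp\sum_{i=1}^kn(i)^{-\theta},\qquad h_k=\frac{(\kappa/2)^k}{G_k}.
\end{gather*}
We often omit the index $k$. We have
\begin{equation}\label{scales}
e^{kn^{-\theta}}\le G\le e^{2kn^{-\theta}},\qquad G^{100}\le h^{-1}\le N^{1/100}.
\end{equation}
In particular $G_k=e^{o(k)}$.

The constants $C,c$, and those in $O(\cdot)$ and $\asymp$, do not depend on $k$, $n$ or the sequence $(K_n)$. The symbol $o(1)$ refers to $n\to\infty$. We write $f\lesssim g$ if $|f|\le k^{C'}g$, where $C'$ may depend on the level and on the number of derivatives involved, but not otherwise on $k$ or on $(K_n)$. On each $K_n$ we shall impose finitely many lower bounds \emph{depending only on $n$}. In particular $k^{C'}\le G^{1/10}$ whenever at most $n$ derivatives are involved.

\subsection{Beams and their profiles}
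For each $l\ge n_0$, the $l$-th \emph{family} consists of beams $A_k$ in the polygon and $B_k$ in $\Sigma$, for $k\ge K_l$. It will produce the solution $u_l$. We write $j$ for a beam and $k$ for its \emph{generation}. Its frequency and its central label are
\[\om(A_k)=\kappa^k,\qquad\om(B_k)=(2-\kappa)\kappa^k,\qquad\zeta_j=(k+1/l)^{-1}.\]
By \eqref{kappa}, $2\om(A_k)=\om(A_{k+1})+\om(B_k)=\om(A_{k-1})+\om(B_{k+p})$.

The \emph{tube} of $j$ is the set $|y|\le y_0$, $|\zeta-\zeta_j|\le k^{-5}$, where $y_0$ is a small constant. Let $\B_k$ be the union of the tubes of $A_k$ and $B_k$. On a tube, $1/x_3=k+1/l+t+O(k^{-3})$, where $t$ is the offset. Near a mirror of a fold the same holds with an additional error $O(y_0)$. Offsets at the accidental crossings differ by non-integers. Hence, within one family, legs of tubes meet only in the following ways:
\begin{itemize}
\item[(i)] two legs of the same beam meet near a mirror or along $\Sigma$;
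\item[(ii)] at height $(k+1/l)^{-1}$, the beams $A_k$ (twice), $A_{k+1}$ and $B_k$ meet above $O$, and the beams $A_{k-p}$ (twice), $A_{k-p-1}$ and $B_k$ meet above $O'$.
\end{itemize}

Let $q=q_j$ be an element of $2\pi n\Z$ nearest to $G^6$ for $B_k$, to $G^7$ for $A_k$ with $k$ even, and to $G^8$ for $A_k$ with $k$ odd. Fix a small smooth function $\chi\ge0$ which is positive exactly on $(0,\frac12)$. Put $\mu(y)=\chi(y/\rho)$ for $A_k$ and $\mu(y)=\chi(y/\rho)+\si\chi(-y/\rho)$ for $B_k$. For $|y|\le\rho$ let
\[\Theta=qy+\mu(y)\sin qy,\qquad\psi=(\Theta'/q)^{-1/2}\cos\Theta,\qquad\tilde\psi=(\Theta'/q)^{-1/2}\sin\Theta .\]
For $|y|\ge\rho$ let $\psi=\psi_0(q(|y|-\rho))$, where $\psi_0>0$ is fixed and smooth, equal to $\cos x$ near $0$ and to $e^{-x}$ for $x\ge1$. The Wronskian of $\psi,\tilde\psi$ is $q$, so both solve one equation $\psi''=v\psi$, with $v$ smooth and $|\p^mv|\le C_mq^{2+m}$. Extend $\tilde\psi$ as a solution. Then $|\tilde\psi|\le Ce^{q(|y|-\rho)_+}$.

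The oscillation of $\psi$ will isolate the beam in the spectrum. The function $\mu$ gives it the local mean
\begin{equation}\label{mean}
\bar\psi=\frac1{2\pi}\int_0^{2\pi}\frac{\cos(x+\mu\sin x)}{(1+\mu\cos x)^{1/2}}\,dx=-\tfrac34\mu+O(\mu^2),
\end{equation}
in the sense that $\psi-\bar\psi$ has a primitive of size $\lesssim1/q$.

Put $h_j=h_k$ for $A_k$. For $B_k$, a number $h_j\asymp h_k$ will be chosen in Lemma \ref{coef}. The \emph{profile} of $j$ is
\[\Phi_j=\psi(y)g(\zeta),\qquad g=\exp\big(-(\zeta-\zeta_j)^2/2h_j^2\big).\]

\subsection{Tuning the mirrors}
For each beam of each family we deform the boundary twice on its tube. First we translate the two mirrors of the U, or one end mirror of $\Sigma$, by $O(N^{-1})$, so that the length $\ell=\ell_j$ satisfies $\sqrt{\om_j}\,\ell\in2\pi\Z$. Let $\Xi(y,\zeta)=\ell^{-1}\oint J^{-2}ds$, extended smoothly to $\R^2$ so as to be positive, and constant outside a compact set. Define
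\[V=v+\frac{\p_\zeta(\Xi g')}g,\qquad L=-\p_y^2-\p_\zeta\Xi\p_\zeta+V,\qquad\text{so that }L\Phi_j=0 .\]
Secondly, in each resonator we single out another plane mirror, the \emph{tuning mirror}, with angle of incidence $\vartheta$. We displace it along the outer normal of the domain by
\begin{equation}\label{delta}
\delta(y,\zeta)=-\frac{\ell\,(V+\tau_j)}{4\om_j\cos\vartheta},\qquad\text{where }|\tau_j|\le G_k^2 .
\end{equation}
The real numbers $\tau_j$ will be chosen in Section \ref{s:ode}.

Both deformations are cut off to $|y|\le2y_0$, $|\zeta-\zeta_j|\le2k^{-5}$. On a given mirror these strips are disjoint, also for different families. The $C^m$ norm of a deformation is at most $C_mN^{-1}G^{8m}$, which tends to zero exponentially in $k$ for each $m$. Therefore, \emph{for every choice of the $\tau_j$, the resulting domain $\Om$ is smooth} and has the form stated in Theorem \ref{main}.

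\begin{lem}\label{trans}
Let $f(y,\zeta)$ satisfy $\p^\beta f\lesssim h^{-|\beta|}$ and be supported in $|y|\le Y$, $|\zeta-\zeta_j|\le Z$, where $2\rho\le Y\le1$ and $kh\le Z\lesssim h$. Put $\langle f\rangle=\norm{\Phi_j}_{L^2}^{-2}\int f\Phi_j$. There is a function $w$, supported in $|y|\le Y+q^{-1/2}$, $|\zeta-\zeta_j|\le2Z$, with
\[\p^\beta w\lesssim q^{-1}h^{-|\beta|},\qquad\p^\beta\big(Lw-f+\langle f\rangle\Phi_j\big)\lesssim e^{-ck^2}h^{-|\beta|}.\]
\end{lem}
\begin{proof}
Write $f-\langle f\rangle\Phi_j=f_0(y)g+f_1$ with $f_1(y,\cdot)\perp g$ for every $y$. The operator $L$ preserves this splitting, and $f_0\perp\psi$. The function
\[w_0(y)=q^{-1}\Big(\psi(y)\int_0^y\tilde\psi f_0+\tilde\psi(y)\int_y^\infty\psi f_0\Big)\]
solves $-w_0''+vw_0=f_0$. Using $f_0\perp\psi$ for $y<0$, we get $w_0\lesssim q^{-1}e^{-q(|y|-Y)_+/2}$. Its derivatives are estimated from the equation.

On the second summand, the quadratic form of the $\zeta$-part of $L$ is $\int\Xi g^2|\p_\zeta(w/g)|^2$. By the Gaussian Poincar\'e inequality, $L\ge ch^{-2}-Cq^2\ge ch^{-2}/2$ there. Thus $w_1=L^{-1}f_1$ has $L^2$ norm $\lesssim h^{5/2}$. Interior elliptic estimates at scale $h$ give $\p^\beta w_1\lesssim h^{3/2-|\beta|}$ for $|\zeta-\zeta_j|\le2Z$, and $h^{3/2}\le q^{-1}$.

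By Agmon's weighted estimate, $w_1$ decays at the rate $c/h$ in $|y|\ge Y$. Likewise $w_0g+w_1$ decays at the rate $ck/h$ in $|\zeta-\zeta_j|\ge Z$, where $V\ge ck^2h^{-2}$. Since $q\ge k^4$, cutting off $w_0g+w_1$ gives $w$.
\end{proof}

\section{Approximate solutions}\label{s:wkb}

From now on we fix a family $l$. Only its own parameters $\tau_j$ will matter.

\subsection{Expansion to high order}
A \emph{wave} is the phase $\phi=\sqrt{\om_j}\,s-\om_jt$ on one leg of a beam $j$. Near any point there are at most one wave, two waves as in (i), or five waves as in (ii). A \emph{harmonic} is an integer combination of these whose coefficients add up to $1$. A harmonic $\phi$ is either a wave plus a constant, or satisfies
\begin{equation}\label{ell}
\big|\p_t\phi+|\nabla\phi|^2\big|\ge c_\phi N^2,
\end{equation}
where $c_\phi>0$ depends only on its coefficients. At a junction this is Lemma \ref{rect}(2). For two waves with coefficients $m$ and $1-m$, the left side equals $\om_jm(m-1)|\nabla s-\nabla s'|^2$.

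Give each beam an amplitude $c_j(t)$ with $|c_j|\le1$, and let $\epsilon=G/N$. The \emph{leading term} of a wave $\phi$ of the beam $j$ is
\[z_\phi=c_j\,\epsilon J^{-1/2}\Phi_je^{i\phi},\]
cut off to $|y|\le2\rho$, $|\zeta-\zeta_j|\le kh$. Let $I_j=\epsilon^2\ell\norm{\Phi_j}_{L^2}^2\asymp2^{-k}G/n$ and
\begin{equation}\label{H}
H(c)=-\sum\int(\nabla\phi_1\cdot\nabla\phi_3)\,z_{\phi_1}\bar z_{\phi_2}z_{\phi_3}\bar z_{\phi_4}\,dx .
\end{equation}
The sum is over ordered quadruples of waves for which $\phi_1-\phi_2+\phi_3-\phi_4$ is constant. The integrals are taken before the displacement \eqref{delta}. Each $c_j$ occurs in finitely many summands.

\begin{prop}\label{wkb}
There is a system
\begin{equation}\label{sys}
i\dot c_j=\lambda_jc_j+I_j^{-1}\frac{\p H}{\p\bar c_j}+E_j(c),
\end{equation}
where $\lambda_j$ is real, $\lambda_j-\tau_j\lesssim1$, and $E_j$ is a polynomial with coefficients $\lesssim1$ and no terms of degree less than three. It involves only the amplitudes, and their conjugates, of generations within $n^2$ of $k$. Both $\lambda_j$ and $E_j$ depend continuously on finitely many of the parameters $\tau$.

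Let $c(t)$ solve \eqref{sys}, with $|c_j|\le1$ for all $j$ and $|c_j|\le e^{-K_l^2/4}$ for $k\le K_l+2l^2$. Then there is a function $z^0$, supported in the tubes, such that
\begin{equation}\label{res0}
|P(z^0)|\le N_k^{-n^{1+7\theta}}\ \text{ on }\B_k,\qquad|\p_\nu z^0|\le N_k^{-n^{1+7\theta}}\ \text{ on }\B_k\cap\p\Om .
\end{equation}
It is the sum of the leading terms and of terms of positive order, in the sense defined below.
\end{prop}

\begin{proof}
A \emph{term of order $m$} is an expression $\mathfrak m(c)U(x)e^{i\phi}$ of the following kind. The factor $\mathfrak m$ is a monomial of odd degree in the amplitudes, and their conjugates, of generations within $(p+1)m$ of those present. The phase $\phi$ is a harmonic formed from a set $\mathcal S$ of waves, with $\mathcal S=\{\phi\}$ if $\phi$ is a wave. The envelope satisfies $\p^\beta U\lesssim\epsilon G^{-2m}h^{-|\beta|}$. On its support, $\zeta-\zeta_j\lesssim h$ for each wave of $\mathcal S$, and the $y$-coordinates of these waves satisfy
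\begin{equation}\label{supp}
\sum_{\phi'\in\mathcal S}|y_{\phi'}|^\alpha\le(2m+1)(2\rho)^\alpha .
\end{equation}
Leading terms have order $0$. Supports widen as the order grows, but $r^{1/\alpha}\rho\to0$. So terms of order at most $r+1$ are supported well inside the tubes.

An \emph{error of order $m$} is $G^4$ times a sum of terms of order $m$, either in $\Om$ or on a mirror. On a mirror all harmonics have the phase of the beam. On the displaced mirror this holds up to a smooth factor whose derivatives are $\lesssim h^{-|\beta|}$, which we absorb in $U$. Cut-off errors of size $e^{-ck^2}$ count as errors of order greater than $r$.

We construct $z^0$ together with equations $i\dot c_j=\sum_{m\ge1}F_j^m(c)$, where $F^m_j$ has coefficients $\lesssim G^{4-2m}$.

\step{Step 1: Products and time derivatives.}
Expand $\mathcal N$ in powers of $z$. Insert terms of orders $m_i$ in its part of degree $2d+1$. Since $\epsilon^2N^2=G^2$ and $\epsilon^2\le G^{-2}$, the result has the size of an error of order $m=\sum m_i+d$. As $\sum(2m_i+1)=2m+1$, it satisfies \eqref{supp} with $\mathcal S=\bigcup\mathcal S_i$.

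Suppose that its phase is a wave $\phi$ plus a constant. By Lemma \ref{rect}(2), either $\phi\in\mathcal S$, or we are at a junction and $\mathcal S$ contains the other three vertices of the rectangle. By Lemma \ref{rect}(1), \eqref{supp} holds in both cases with $\mathcal S=\{\phi\}$. So the result is an error of order $m$.

Similarly, differentiating the monomial of a term of order $m$ along $F^{m'}$ gives an error of order $m+m'$.

\step{Step 2: Interior errors whose phase is not a wave.}
If $\mathfrak mRe^{i\phi}$ is such an error of order $m$, add $\mathfrak mRe^{i\phi}/(\p_t\phi+|\nabla\phi|^2)$ to $z^0$. This cancels it. By \eqref{ell} the new term has order $m+1$. The remaining linear contributions to $P(z^0)$ and $\p_\nu z^0$ are smaller than $R$ by a factor $(Nh)^{-1}$, and so have order $m+1$.

\step{Step 3: The other errors.}
For one beam and one monomial, write the errors of order $m$ as $J^{-1/2}Re^{i\phi}$ on the legs and $J^{-1/2}R^\p e^{i\phi}$ on the mirrors. We add a multiple $F$ of the monomial to $i\dot c_j$. To $z^0$ we add the monomial times
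\[J^{-1/2}\big(w(y,\zeta)+W(s,y,\zeta)\big)e^{i\phi},\]
where $w$ is the same on all legs. The operator $i\p_t+\Delta$ acts on $w+W$ as
\[2i\sqrt{\om_j}\,\p_s+\p_s^2+\p_y^2+\p_\zeta J^{-2}\p_\zeta+O(1),\]
the last term being multiplication by a smooth function.

At a mirror with angle of incidence $\vartheta$, the normal derivatives of $w$ on the two legs cancel. The main contribution to the normal derivative is $i\sqrt{\om_j}\cos\vartheta\,(W_{\rm in}-W_{\rm out})$. On the tuning mirror the two phases are shifted by $\pm\sqrt{\om_j}\,\delta\cos\vartheta$, which adds
\[-2\om_j\delta\cos^2\vartheta\,w=\tfrac12\ell\cos\vartheta\,(V+\tau_j)w .\]
We therefore require
\begin{align*}
2i\sqrt{\om_j}\,\p_sW&=-R-F\epsilon\Phi_j-(\p_y^2+\p_\zeta J^{-2}\p_\zeta)w&&\text{on the legs},\\
2i\sqrt{\om_j}\,(W_{\rm in}-W_{\rm out})&=-2R^\p/\cos\vartheta-\ell Vw&&\text{on the mirrors},
\end{align*}
where $\ell Vw$ is present only on the tuning mirror. Integrate around the closed ray and use the continuity of $J$. We find that $W$ exists if and only if
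\[Lw=f+F\epsilon\Phi_j,\qquad f=\frac1\ell\Big(\oint R\,ds-2\sum\frac{R^\p}{\cos\vartheta}\Big).\]
Take $F=-\langle f\rangle/\epsilon$ and apply Lemma \ref{trans}. This solves the equation up to a cut-off error, with
\[F\lesssim G^{4-2m},\qquad w\lesssim q^{-1}\epsilon G^{4-2m}\lesssim\epsilon G^{-2m-2},\qquad W\lesssim N^{-1}h^{-2}\epsilon G^{-2m}.\]
The support grows by $q^{-1/2}$ in $y$, which \eqref{supp} allows at order $m+1$. So $w$ and $W$ give terms of order $m+1$.

We neglected $O(1)w$, $\tau_jw$, the remaining derivatives of $W$, and the remaining effects of the displacement $\delta\lesssim N^{-2}h^{-2}$. The last two are $\lesssim N^{-1}h^{-4}\epsilon G^{-2m}$. By \eqref{scales}, all of these are errors of order $m+1$.

\step{Step 4: Induction.}
Start with the leading terms, that is, $w=\epsilon\Phi_j$. Since $L\Phi_j=0$, Step 3 provides a corresponding $W$ with $R=R^\p=F=0$. There are only two errors of order $1$: the boundary term containing $\tau_j$, and the cubic term in the leading terms with both derivatives on the phases. All others have order at least $2$. Since $dx=J\,ds\,dy\,d\zeta$, Step 3 gives
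\[F_j^1=\tau_jc_j+I_j^{-1}\p H/\p\bar c_j .\]

For $m=1,2,\dots$ remove the errors of order $m$ by Steps 2 and 3, wherever $m\le r$. By Step 1 this creates only errors of higher order. The number of terms on a tube is bounded in terms of the level, and $(p+1)(r+1)\le n^2$. At the finitely many junctions where a member has generation less than $K_l$, and so is missing, we leave the errors carrying its phase uncorrected. They are negligible by the assumption on the lowest amplitudes. The other errors that remain on $\B_k$ have order at least $r/2$, so \eqref{res0} follows from \eqref{scales}.

Finally, the part of $z^0$ which is linear in $c_j$ is $c_jZ_j(x)e^{-i\om_jt}$, and the linear part of $\sum_mF_j^m$ is $\lambda_jc_j$ with $\lambda_j-\tau_j\lesssim1$. Both $(\Delta+\om_j+\lambda_j)Z_j$ and $\p_\nu Z_j$ are errors of order $r+1$. Green's formula gives $\Im\lambda_j\lesssim G^{2-2r}$. We may therefore replace $\lambda_j$ by its real part.
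\end{proof}

\subsection{The amplitude system}
Put $a_k=(2^kI_j)^{1/2}c_j$ for $j=A_k$, and $b_k=(2^{k+1}I_j)^{1/2}c_j$ for $j=B_k$. Thus $|a_k|^2$ and $|b_k|^2$ are $\asymp G|c_j|^2/n$.

\begin{lem}\label{coef}
One can choose the widths $h_j\asymp h_k$ of the beams $B_k$, independently of $\tau$, and rotate each $b_k$ by a constant phase, so that \eqref{sys} becomes
\begin{equation}\label{ode}
\begin{aligned}
i\dot a_k&=\Om_ka_k+\ga_k\bar a_ka_{k+1}b_k+\ga_{k-1}a_{k-1}^2\bar b_{k-1}\\
&\qquad+O(\si\ga_k)\big(|a_ka_{k-1}b_{k+p}|+|a_{k+1}^2b_{k+p+1}|\big)+\mathcal E_k,\\
i\dot b_k&=\Om_k'b_k+\ga_ka_k^2\bar a_{k+1}+\si_k\ga_ka_{k-p}^2\bar a_{k-p-1}+\mathcal E_k'.
\end{aligned}
\end{equation}
Here $\ga_k=(c+o(1))G_k>0$ and $|\si_k|\asymp\si$. The terms $|\mathcal E_k|,|\mathcal E'_k|$ are at most the cube of the largest amplitude within $n^2$ generations of $k$. The real number $\Om_k-\lambda(A_k)$ is linear in $|a_{k-1}|^2,|a_k|^2,|a_{k+1}|^2$, and $\Om_k'-\lambda(B_k)$ is a real multiple of $|b_k|^2$, with coefficients $O(n\ga_k)$. Moreover, the detuning $D_k=2\Om_k-\Om_{k+1}-\Om_k'$ satisfies
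\begin{equation}\label{det}
\begin{aligned}
D_k={}&2\lambda(A_k)-\lambda(A_{k+1})-\lambda(B_k)+\ga_k\Lambda_k\big(|a_k|^2+|a_{k+1}|^2\big)\\
&+O(n\ga_k)\Big(\big||b_k|^2-|a_{k+1}|^2\big|+|a_{k-1}|^2+|a_{k+2}|^2\Big)
\end{aligned}
\end{equation}
with a constant $\Lambda_k=O(n)$.
\end{lem}

\begin{proof}
The quadruples in \eqref{H} with $\{\phi_1,\phi_3\}=\{\phi_2,\phi_4\}$ contribute
\[H_0=-\sum_\phi\int|\nabla\phi|^2|z_\phi|^4-4\sum_{\{\phi,\phi'\}}\int(\nabla\phi\cdot\nabla\phi')|z_\phi|^2|z_{\phi'}|^2 .\]
The two waves of $B_k$ have equal moduli and opposite gradients. So their cross terms with other beams cancel, and their own total is $+2\om_j\int|z_\phi|^4$. For the beams $A_k$ the cross terms live on a fraction $O(\rho)$ of the length, so the first sum dominates. Thus
\[H_0=\sum_k2^{-k}\big(-\mathsf a_k|a_k|^4+\mathsf b_k|b_k|^4+\mathsf c_k|a_k|^2|a_{k+1}|^2\big),\]
where $\mathsf a_k=(c_1+o(1))nG$, $\mathsf b_k=(c_2+o(1))nG\,h_k/h_j$ and $\mathsf c_k=O(G)$, with $c_1,c_2>0$. Choose $h_j$ so that $\mathsf b_k=\mathsf a_k+\frac12\mathsf a_{k+1}+\mathsf c_k$. Then $h_j/h_k$ converges to a positive limit. Also $H_0$ is affine in the direction $(-1,1,1)$ of the variables $(|a_k|^2,|a_{k+1}|^2,|b_k|^2)$. The nonlinear part of $D_k$ is $-2^{k+1}$ times the derivative of $H_0$ in this direction, and this gives \eqref{det}.

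The remaining quadruples are the rectangles at the junctions. Each coefficient contains $\xi_1\cdot\xi_3\neq0$, a positive Gaussian integral in $x_3$, and the horizontal integral $\int\psi_1(y_1)\psi_2(y_2)\psi_3(y_3)\psi_4(y_4)$. In the last integral replace each $\psi_i$ by $\bar\psi_i$, in order of decreasing $q$, by one integration by parts. For $\psi_1$ and $\psi_3$, which have the same $q$, integrate along the level lines of the other one. The error is $\lesssim G^{-1}$. By \eqref{sector} and \eqref{mean}, the integral is $(c+o(1))\rho^2$ at $O$ and is $\asymp\si\rho^2$ at $O'$.

For $|a_k|=1$ the leading terms of $A_k$ have squared height $\asymp2^{-k}/\rho h$, and likewise for $B_k$. Since $N^2(2^{-k}/\rho h)^2\rho^2h=2^{-k}G$, the junctions contribute
\[2^{-k}\ga_k\Re(a_k^2\bar a_{k+1}\bar b_k)\qquad\text{and}\qquad2^{-k}\ga_k\Re(\si_ka_{k-p}^2\bar a_{k-p-1}\bar b_k)\]
to $H$. This proves \eqref{ode}. The coefficients of $\mathcal E_k,\mathcal E_k'$ gain a factor $n/G$ from the change of variables, which gives their bound when all $|c_j|\le1$.
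\end{proof}

\section{An infinite cascade}\label{s:ode}

Let $k_0=2K_l$. We call the terms of \eqref{ode} that come from $\ga_k\Re(a_k^2\bar a_{k+1}\bar b_k)$ \emph{reaction $k$}. In this section $j$ also denotes a generation.

\begin{prop}\label{casc}
There are parameters $\tau$ as in \eqref{delta}, times $0=t_{k_0}<t_{k_0+1}<\cdots$ with limit $T$, and numbers $m_k>0$ with
\begin{equation}\label{mk}
m_{k_0}=N_{k_0}^{-l^\theta},\qquad\Big|\frac{m_{k+1}}{m_k}-1\Big|\le\si,\qquad t_{k+1}-t_k\le\frac{2\log(1/\si)}{m_k\ga_k},
\end{equation}
for which \eqref{ode} has a solution on $[0,T)$ satisfying the hypotheses of Proposition \ref{wkb} and the following. At $t=0$ only the generations $k_0,\dots,k_0+p$ are nonzero. On $[t_k,t_{k+1}]$ we have $|a_k|^2+|a_{k+1}|^2\ge m_k/2$, and
\begin{equation}\label{amp}
|a_j|+|b_j|\le\begin{cases}Cm_j^{1/2},&j\le k+p+1,\\ m_k^{1/2}e^{-(j-k-p-2)^2},&j\ge k+p+2,\end{cases}
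\end{equation}
where $m_j=m_{k_0}$ for $j<k_0$.
\end{prop}

Since $\si\ll n^{-\theta}$, \eqref{mk} implies
\begin{equation}\label{time}
G_k^{-1/10}\le\frac{m_k}{m_{k_0}}\le G_k^{1/10},\qquad m_{k+1}G_{k+1}\ge e^{n^{-\theta}/2}m_kG_k,\qquad T-t_k\le\frac n{m_k\ga_k}.
\end{equation}
In particular $T<\infty$.

\begin{proof}
We first run a modified system in which two small jumps are made after each transfer. We then choose the parameters so that all jumps vanish.

\step{Step 0: The modified system.}
Take parameters $\tau$ as in \eqref{delta}, and $|e_k|\le\si^{1.6}$, $|f_k|\le\si^{1.7}$ for $k\ge k_0$. Put $m_{k+1}=(1+f_k)m_k$. With constants $\nu_k=O(n)$ to be fixed in Step 4, define $\lambda^*$ by
\begin{align*}
2\lambda^*(A_k)-\lambda^*(A_{k+1})-\lambda^*(B_k)&=m_k\ga_k(e_k-\Lambda_k),\\
2\lambda^*(A_{k+1})-\lambda^*(A_k)-\lambda^*(B_{k+p+1})&=m_k\ga_k\nu_k
\end{align*}
for $k\ge k_0$, and by $\lambda^*=0$ below $k_0$. Eliminating $\lambda^*(B_\cdot)$ leaves a linear recurrence with constant coefficients. Factor it into first order recurrences. Solve those with a root of modulus at most $1$ forwards from zero, and the others backwards from infinity. The latter is possible because $G_{k+1}/G_k$ is close to $1$. Taking real parts, we get a solution which is continuous in the parameters, with $|\lambda^*|\le k^CG_k^{1.1}\le G_k^2/2$.

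Replace $\lambda$ by $\lambda^*$ in \eqref{ode}. Delete all generations above some large $K'$, and consider only $k\le K'-p-2$. Start at $t_{k_0}=0$ from
\[(a_{k_0},a_{k_0+1},b_{k_0})=m_{k_0}^{1/2}\big(\sqrt{1-\si},-i\sqrt\si,\sqrt\si\big),\qquad b_{k_0+1}=\dots=b_{k_0+p}=m_{k_0}^{1/2}\si,\]
with all other amplitudes zero. Let $Q_k=a_k^2\bar a_{k+1}\bar b_k$. \emph{Stage $k$} runs from $t_k$ to the first time $t_{k+1}$ at which $|a_k|^2=\si m_k$. At that time we rotate $a_k$ by a small angle to make $\Re Q_k=0$. We also multiply $a_{k+1}$ by a positive number to make $|a_k|^2+|a_{k+1}|^2+|a_{k+2}|^2=m_{k+1}$.

In stage $k$ we measure amplitudes in units of $m_k^{1/2}$ and time in units of $(m_k\ga_k)^{-1}$. Reaction $k$ then has coefficient $1$, and reactions $k\pm1$ have coefficient $1+o(1)$. Put
\[X=|a_k|^2,\qquad Y=|a_{k+1}|^2,\qquad S=|a_{k+2}|^2+|b_{k+1}|^2,\qquad\mathcal L=\log(1/\si).\]
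Write $O^*(f)$ for a quantity bounded by $n^Cf$, with $C$ independent of $M$. We take $M$ so large that these factors $n^C$ are at most $\si^{-0.001}$. Note that $\mathcal L=O^*(1)$.

We prove by induction that at time $t_k$
\begin{itemize}
\item[(a)] $|a_{k-1}|^2+X+Y=1$, and, if $k>k_0$, $|a_{k-1}|^2\le2\si$, $\big||b_{k-1}|^2-1\big|\le2\si$ and $Q_{k-1}\in i\R_+$;
\item[(b)] $\si^{1.01}\le Y\le\si^{0.99}$, $\big||b_k|^2-Y\big|+|\Re Q_k|\le\si^{1.8}$, $\Im Q_k>0$, and $\si/n\le|b_{k+1}|\le n\si$;
\end{itemize}
and that during stage $k$, whose length is at most $2\mathcal L$,
\begin{itemize}
\item[(c)] $Y\ge\si^{1.02}$, $|a_{k-1}|^2\le\si^{1.9}/Y$ and $S\le\si^{1.9}/X$;
\item[(d)] $|b_j|\le n\si$ for $k+2\le j\le k+p+1$;
\item[(e)] $|a_{k+3+i}|,|b_{k+p+2+i}|\le\si^{1.8}e^{-i^2}$ for $i\ge0$;
\item[(f)] $|a_j|\le\si^{0.9}$ and $|b_j|\le2$ for $k_0\le j\le k-2$, with the units and the $\si$ of stage $j$;
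\item[(g)] $|a_{k_0-1-i}|,|b_{k_0-1-i}|\le\si e^{-i^2}$ for $i\ge0$, with the units and the $\si$ of stage $k_0$.
\end{itemize}
We argue by continuity. We assume (c)--(g), and the bound $2$ for the remaining amplitudes, on part of the stage, and improve these bounds. Note that (c) gives $|a_{k-1}|^2\le\si^{0.88}$ and $S\le\si^{0.9}$.

\step{Step 1: The transfer.}
The quantities
\[|a_{k-1}|^2+X+Y+|a_{k+2}|^2,\qquad|b_k|^2-Y-|a_{k+2}|^2,\qquad|a_{k-1}|^2+|b_{k-1}|^2\]
are conserved by reactions $k-1$, $k$ and $k+1$. By (c)--(g) the other terms change them by $O^*(\si^2)$. Hence $X+Y=1+O(\si^{0.88})$ and $|Q_k|=XY(1+O(\si^{0.7}))$. By \eqref{det},
\[D_k=e_k+O^*\big(\si^{1.8}+\si^{1.9}/(XY)\big).\]
Reaction $k$ contributes a purely imaginary term to $\dot Q_k$. Reactions $k\mp1$ contribute $O(Y|a_{k-1}|^2+XS)=O(\si^{1.9})$. Therefore
\begin{equation}\label{ReQ}
\frac d{dt}\Re Q_k=e_k\Im Q_k+O^*(\si^{1.8}).
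\end{equation}
So $|\Re Q_k|\le\si^{1.59}$, which is much smaller than $XY$. Thus $\Im Q_k$ stays positive and equals $XY(1+O(\si^{1/2}))$. It follows that
\[\frac d{dt}\log Y=2X+O(\si^{1/2}),\qquad\frac d{dt}\log X=-2Y+O(\si^{1/2}).\]
Hence, for some $t_*$ and with relative errors $O(\si^{0.4})$,
\begin{equation}\label{logi}
Y\approx Y_*(t-t_*),\qquad X\approx1-Y_*(t-t_*),\qquad Y_*(t)=(1+e^{-2t})^{-1}.
\end{equation}
This improves the bound on $Y$. It also shows that $X$ reaches $\si$ transversally, within time $1.1\mathcal L$. Since $\int\Im Q_k\,dt=\frac12+O(\si^{0.4})$, just before the jumps we have
\begin{equation}\label{end}
|e_k-2\Re Q_k|\le\si^{1.7},\qquad\big|X+Y+|a_{k+2}|^2-1\big|\le\si^{1.8}.
\end{equation}
Thus the jumps are small, and (a) holds at $t_{k+1}$.

\step{Step 2: The previous reaction does not run backwards.}
For $k=k_0$ the bound on $a_{k-1}$ in (c) follows from (g). Let $k>k_0$, and suppose first that $Y\le\si^{0.03}$. Write
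\[a_kb_{k-1}=|a_kb_{k-1}|e^{i\varphi},\qquad a_{k-1}=Ue^{i\varphi/2+i\pi/4}.\]
By (a), $U(t_k)$ is real. As long as $|U|\le2\sqrt\si$, \eqref{ode} and \eqref{det} give
\[\dot U=-\dot\Gamma\,\bar U+O^*(Y+\si)\,U+O(\si^{1.8}),\]
where $\Gamma$ is real, $\Gamma(t_k)=0$ and $\dot\Gamma=1+o(1)$. So $\Re U$ is the decaying component and $\Im U$ is the growing one. By \eqref{logi} and (b),
\[\int_{t_k}^te^{2\Gamma(t)-2\Gamma(t')}(Y+\si)\,dt'\le\si^{0.01},\qquad\si^{1.8}e^{2\Gamma(t)}\le\si^{0.8}.\]
Duhamel's formula for the two components, with a continuity argument, now gives $|U|\le2\sqrt\si e^{-\Gamma}$. Hence $|a_{k-1}|^2\le\si^{1.985}/Y$.

After $Y$ has reached $\si^{0.03}$ we use only
\[\frac d{dt}|a_{k-1}|\le(1+o(1))\sqrt X\,|a_{k-1}|+C\si^{1.8},\qquad\int\sqrt X\,dt\le0.015\mathcal L+C.\]
This gives $|a_{k-1}|^2\le\si^{1.92}$ for the rest of the stage.

\step{Step 3: The next reaction starts.}
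In the equations for $a_{k+2}$ and $b_{k+1}$, all terms other than the rotations and reaction $k+1$ are $O(\si^{2.7})$. Let $S_0=|b_{k+1}(t_k)|^2$. Since $|a_{k+2}(t_k)|\le2\si^{1.8}$, we get
\[|b_{k+1}|^2-|a_{k+2}|^2=(1+o(1))S_0,\qquad\text{and so }S\ge S_0/2 .\]
Also $\frac d{dt}\log S\le(2+o(1))Y+O(\si)$, which gives $S\le CS_0X^{-1-o(1)}\le\si^{1.995}/X$. This completes the improvement of (c). Next, $|D_{k+1}|\le CnX$ by \eqref{det}, so $\frac d{dt}\Re Q_{k+1}=O^*(XS+\si^2)$ and $|\Re Q_{k+1}|\le\si^{1.9}$.

It remains to bound $S$ from below. Once $X\le n^{-2}$, the ratio $\eta=\Im Q_{k+1}/S$ satisfies
\[\dot\eta=1-4\eta^2+o(1),\qquad\frac d{dt}\log S=4\eta+o(1).\]
At the start of this period $S=O^*(S_0)$. While $\eta<-1/4$, $S$ decays exponentially. Because $S\ge S_0/2$, this lasts at most $O(\log n)$. Within a further time $\log n$ we have $\eta\ge\frac12-o(1)$, and this persists. The period has length $\mathcal L/2-O(\log n)$. Hence $\Im Q_{k+1}>0$ and $S\ge\si^{1.005}$ at $t_{k+1}$. This proves (b) at $t_{k+1}$, except for its last assertion.

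\step{Step 4: A new seed.}
The amplitude $b_{k+p+1}$ starts at $O(\si^{1.8})$ and is driven by $a_{k+1}^2\bar a_k$, with a coefficient of modulus $\asymp\si$. By Step 1 the arguments of $a_k$ and $a_{k+1}$ have derivatives $-\Om_k$ and $-\Om_{k+1}$, up to $O(\si^{1/2})$. Moreover,
\[2\Om_{k+1}-\Om_k-\Om'_{k+p+1}=\nu_k+\Lambda'X+\Lambda''Y+O(\si^{1/2}),\]
where $\Lambda',\Lambda''=O(n)$ do not depend on the parameters. Let
\[\Psi(t)=Y_*(1-Y_*)^{1/2}\exp\Big(-i\int_0^t\big(\Lambda'(1-Y_*)+\Lambda''Y_*\big)\Big).\]
By \eqref{logi}, $|b_{k+p+1}|\le C\si$ throughout the stage, and at its end
\[|b_{k+p+1}|\ge c\si\big(|\hat\Psi(\nu_k)|-\si^{0.3}\big).\]
Now $\norm\Psi_{L^2}\asymp1$ and $\norm{\Psi'}_{L^2}\le Cn$. By Plancherel's theorem we can fix $\nu_k=O(n)$ with $|\hat\Psi(\nu_k)|\ge cn^{-1/2}$.

The older seeds $|b_j|$, $k+2\le j\le k+p$, change by at most $\si^{1.4}$ in a stage, and each seed waits at most $p$ stages. This improves (d) and completes (b).

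\step{Step 5: The other generations.}
At time $t_k$, (e) holds with an extra factor $\frac12$, by the previous stage. So it suffices to show that the moduli in (e) have derivatives at most $\si^{1.85}e^{-i^2}$. The coupling coefficients there are at most $Ce^i$. For $i\le10p$ every coupling term is $O^*(\si^{1.9})$, the largest being $a_{k+2}^2\bar b_{k+2}$ and $\si a_{k+2}^2\bar a_{k+1}$. For $i>10p$ all three factors are controlled by (e), with indices at least $0.7i$, and $3(0.7i)^2\ge i^2+i$. The same argument applies to the terms $\mathcal E,\mathcal E'$ when $i>10n^2$. For $i\le10n^2$ these terms are $O(G_k^{-1})$, which suffices if $K_n$ is large.

By Step 2, $a_j$ enters (f) with size at most $\si^{0.96}$, and $b_j$ enters with size $1+o(1)$. Afterwards, in the units of stage $j$, their moduli have derivatives $O(\si^{1.3})$. The total remaining time is at most $n$, by \eqref{time}. This improves (f).

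For (g) the total time is again at most $n$. For $i\le10p$ every coupling term is $O(\si^{1.8})$. For the term $\si a_{k_0}^2\bar b_{k_0+p}$ this uses (d) in the first two stages and (f) later. Larger $i$, and the terms $\mathcal E,\mathcal E'$, are treated as for (e). This closes the induction. The bounds give \eqref{amp}, and $|c_j|\le1$ follows from \eqref{time}.

\step{Step 6: Removing the jumps.}
Let only the parameters of the retained generations and stages vary, and set the others to zero. Consider the map
\[e_k\mapsto e_k-2\Re Q_k,\qquad f_k\mapsto X+Y+|a_{k+2}|^2-1,\qquad\tau_j\mapsto\tau_j-\lambda_j+\lambda_j^*,\]
where the first two are evaluated just before the jumps at $t_{k+1}$, in the units of stage $k$. It is continuous, because the stages end transversally. By \eqref{end} and Proposition \ref{wkb} it maps the box of parameters into itself. At a Brouwer fixed point there are no jumps and $\lambda=\lambda^*$.

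Finally let $K'\to\infty$. Each equation involves finitely many amplitudes and parameters, and all our bounds are uniform. A diagonal argument gives the required solution. The assumption of Proposition \ref{wkb} on the lowest amplitudes follows from (g).
\end{proof}

\section{Finite time blow-up}\label{s:pf}

Choose the parameters $\tau$ of every family by Proposition \ref{casc}. This fixes $\Om$. Let $z^0$ be the approximate solution of the $l$-th family. In this section $\p^\beta$ denotes a space-time derivative.

\subsection{Making the error vanish at the blow-up time}
The error \eqref{res0} of an early generation does not become smaller as $t\to T$. We now correct this.

\begin{lem}\label{flat}
There is $z^1\in C^\infty(\bar\Om\times[0,T))$, supported in the tubes, such that $\p_\nu z^1=0$ and $P(z^1)$ vanishes to infinite order on $\p\Om$. On $\B_j$ we have $|\p^\beta(z^1-z^0)|\le N_j^{-n(j)}$ for $|\beta|\le n(j)$. On $\Om\times[t_k,t_{k+1}]$, for $|\beta|\le n=n(k)$,
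\begin{equation}\label{app}
|\p^\beta P(z^1)|\le N_k^{-n^{1+2\theta}},\qquad|\p^\beta z^1|\le\tfrac12N_k^{C|\beta|},\qquad|\nabla z^1|^2\le Cn\,m_k\ga_k .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Bounds for all derivatives.} Differentiating \eqref{sys} shows that the $m$-th derivative of an amplitude is $\lesssim G^{2m}$. Hence $z^0$ is smooth on each $\B_j\times[0,T]$, with $|\p^\beta z^0|\le C(\beta,n(j))N_j^{3|\beta|}$. We require $K_n\ge C(\beta,n)$ for $|\beta|\le n$. Then
\begin{equation}\label{tame}
|\p^\beta z^0|\le B_\beta N_j^{4|\beta|}\quad\text{on }\B_j\times[0,T],\ \text{ for all }\beta .
\end{equation}
Here and below the constants $B_\beta$ are \emph{independent of $j$, $l$ and the sequence $(K_n)$}. Interpolating with \eqref{res0}, the derivatives of $P(z^0)$ and of $\p_\nu z^0$ on $\B_j$ are at most
\begin{equation}\label{tiny}
B_\beta N_j^{C|\beta|-n(j)^{1+6\theta}} .
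\end{equation}

\step{Step 2: Two Borel sums.}
Let $\varrho$ be the distance to $\p\Om$. There is a unique formal series $v=\sum_{m\ge1}v_m\varrho^m$, with coefficients on $\p\Om\times[0,T]$, such that $\p_\nu(z^0+v)=0$ and $P(z^0+v)=O(\varrho^\infty)$. Indeed, the boundary condition determines $v_1$, and the equation determines the other $v_m$ successively. Each $v_m$ is a local differential expression which vanishes with the two residuals.

Near $\B_j$ dilate space by $N_j^C$ and time by $N_j^{2C}$. In these variables $z^0$ and the boundary have all derivatives bounded by constants $B_\beta$. The derivatives of each $v_m$ are bounded by such constants times $N_j^{-n(j)^{1+6\theta}}$.

Choose functions $\chi_j$ supported in $\B_j$, with sum $1$ near the support of $z^0$ and with $|\p^\beta\chi_j|\le B_\beta j^{5|\beta|}$. Let $\chi_0\in C_c^\infty(\R)$ equal $1$ near $0$. Add to $z^0$ the function
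\[\sum_j\chi_j\sum_{m\ge1}v_m\varrho^m\chi_0(N_j^C\varrho/d_m).\]
As in Borel's lemma, we let $d_m\to0$ fast enough, in terms of the constants $B_\beta$ only. The sum then has the prescribed jet and satisfies \eqref{tiny}. Hence so does the new residual.

Repeat this construction with $T-t$ in place of $\varrho$ and $N_j^{2C}$ in place of $N_j^C$. The equation now determines all the coefficients $v_m(x)$, $m\ge1$. By induction they vanish to infinite order on $\p\Om$, because the residual does. So the boundary properties are preserved. Call the result $z^1$. Then $z^1-z^0$ and $P(z^1)$ satisfy \eqref{tiny}, and $P(z^1)$ is flat at $t=T$. By Taylor's formula, for every $m$,
\begin{equation}\label{taylor}
|\p^\beta P(z^1)|\le B_{\beta,m}N_j^{C|\beta|}\big(N_j^C(T-t)\big)^m\quad\text{on }\B_j .
\end{equation}
Our last requirement on $K_n$ is that it exceed all these constants for $|\beta|\le n$ and $m=n^2$.

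\step{Step 3: Proof of \eqref{app}.}
Let $t\in[t_k,t_{k+1}]$. If $j\ge kn^{-3\theta}$, then $n(j)\ge n-1$, and the first bound on $\B_j$ follows from \eqref{tiny}.

If $K_l\le j<kn^{-3\theta}$, then $l^\theta k_0\le2kn^{-2\theta}$, so $m_{k_0}\ge G_k^{-1/10}$. By \eqref{time}, $T-t\le G_k^{-1/2}$, while $N_j^C\le G_k^{1/8}$. Now \eqref{taylor} with $m=n^2$ gives the bound $G_k^{-n^2/4}\le N_k^{-n^{1+2\theta}}$.

For $j\ge2k$, \eqref{amp} gives $|z^0|\le e^{-cj^2}$ on $\B_j$. Interpolating with \eqref{tame}, and using \eqref{tiny}, we see that all derivatives of $z^1$ on $\B_j$ tend to zero rapidly as $j\to\infty$. Hence $z^1$ is smooth for $t<T$, and the second bound holds. The gradient of a leading term has square $O(nG(|a|^2+|b|^2))$, and the other terms gain a factor $G^{-2}$. So the third bound follows from \eqref{amp} and \eqref{time}.
\end{proof}

\subsection{Uniform energy estimates}
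\begin{prop}\label{exact}
For large $l$ there is a solution $z\in C^\infty(\bar\Om\times[0,T))$ of \eqref{Z} with the following property. For each $m\ge3$ there is $n_m$, independent of $l$, such that
\begin{equation}\label{close}
\norm{z(t)-z^1(t)}_{H^{2m}}\le N_k^{-n}\qquad\text{if }t\in[t_k,t_{k+1}]\text{ and }n=n(k)\ge n_m .
\end{equation}
\end{prop}

\begin{proof}
Since $\p_\nu z^1=0$ and $P(z^1)$ is flat on $\p\Om$, the datum $z^1(t_K)$ is compatible to all orders. Let $z$ be the smooth solution with $z(t_K)=z^1(t_K)$, given by Theorem \ref{local} backwards in time. Put $w=z-z^1$ and $e=P(z^1)$, so that
\begin{equation}\label{diff}
i\p_tw+\Delta w=\mathcal N(z)-\mathcal N(z^1)-e,\qquad\p_\nu w=0 .
\end{equation}
Fix $m$. We assume \eqref{close} on an interval ending at $t_K$, and improve it. Constants may now depend on $m$ and $\Om$.

\step{Step 1: The $L^2$ estimate.}
By \eqref{close}, $\norm w_{C^2}\le CN_k^{-n}\le m_k\ga_k$. By \eqref{app} and \eqref{mk}, the integral of $\norm{\nabla z^1}_{L^\infty}^2+\norm w_{C^2}$ over one stage is $O(n\log n)$. So the Gronwall factor of all the stages up to $k$ is at most $\exp(kn^{1+\theta})$. Also $t_{k+1}-t_k\le N_k^n$. We have
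\[\mathcal N(z)-\mathcal N(z^1)=\mathbf b\cdot\nabla w+O\big(|\nabla z^1|^2|w|+|\nabla w|^2\big),\qquad\norm{\nabla w}_{L^4}^2\le C\norm w_{C^2}\norm w_{L^2}.\]
Lemma \ref{energy} therefore gives, on $[t_k,t_{k+1}]$,
\begin{equation}\label{L2}
\norm w_{L^2}\le C\sum_{j\ge k}\exp\big(jn(j)^{1+\theta}\big)N_j^{n(j)-n(j)^{1+2\theta}}\le N_k^{-n^{1+2\theta}/2}.
\end{equation}
Interpolating with \eqref{close}, we obtain
\[\mathcal R:=\norm w_{H^{2m-1}}+\sum_{|\beta|\le2m}\norm{\p^\beta e}_{L^\infty}\le CN_k^{-n^{1+2\theta}/4m}.\]

\step{Step 2: Time derivatives.}
The right side of \eqref{diff} is of first order in $w$. By \eqref{app} and the product estimates, we obtain inductively
\[\norm{\p_t^iw}_{H^{2m-2i}}\le N_k^C\quad(i\le m),\qquad\norm{\p_t^iw}_{H^{2m-2i-1}}\le N_k^C\mathcal R\quad(i<m).\]
Differentiate \eqref{diff} $m$ times in $t$. Then $w_m=\p_t^mw$ satisfies the Neumann condition and
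\[i\p_tw_m+\Delta w_m-\mathbf b\cdot\nabla w_m=O(|\nabla z|^2|w_m|)+f_m .\]
Apart from $\p_t^me$, each summand of $f_m$ contains factors $\p_t^iw$ or $\nabla\p_t^iw$, all with $i<m$. At most one factor has $i>m/2$, and the others are bounded in $L^\infty$ because $m\ge3$. Hence $\norm{f_m}_{L^2}\le N_k^C\mathcal R$. At $t_K$, the function $w_m$ is controlled by $e$ alone. Applying Lemma \ref{energy} as in \eqref{L2}, we get, for $n\ge n_m$,
\[\norm{w_m}_{L^2}\le N_k^{-n^{1+2\theta}/8m}.\]
Now apply the elliptic estimate for the Neumann Laplacian to $\p_t^{m-1}w,\dots,\p_tw,w$ in turn. This gives
\[\norm w_{H^{2m}}\le C\norm{w_m}_{L^2}+N_k^C\mathcal R\le\tfrac12N_k^{-n},\]
after increasing $n_m$. This improves \eqref{close}.

\step{Step 3: Passing to the limit.}
If $l\ge n_3$, the case $m=3$ and Theorem \ref{local} show that the solution exists on $[0,t_K]$. Let $K\to\infty$. A subsequence converges to a solution $z$ on $[0,T)$ which satisfies \eqref{close}. For each $m$ and all large $k$, the datum $z(t_k)$ lies in $H^{2m}$ and is compatible to order $m-2$, being a limit of compatible data. Since $z$ is bounded in $H^6$ on $[0,t_k]$, Theorem \ref{local} propagates $H^{2m-1}$ regularity back to time $0$. Hence $z$ is smooth.
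\end{proof}

\subsection{The proof of Theorem \ref{main}}
Let $u_l$ be the map corresponding to the solution $z$ of Proposition \ref{exact}, and let $T_l=T$. Since $|z|\le1$, it suffices to prove the assertions for $z$.

(1) At $t=0$ only the amplitudes of generations $k_0,\dots,k_0+p$ are nonzero, and they are $O(m_{k_0}^{1/2})$. For fixed $m$ and large $l$ this gives
\[\norm{z^0(0)}_{C^m}\le N_{k_0}^{m+1-l^\theta/2}\to0 .\]
By Lemma \ref{flat} and \eqref{close}, also $z(0)-z^0(0)\to0$ in $C^m$.

(2) Let $t\in[t_k,t_{k+1}]$. One of $|a_k|^2,|a_{k+1}|^2$ is at least $m_k/4$. Consider the corresponding beam on a fixed piece of an arc, away from all mirrors and crossings. There $z$ equals its leading term, up to terms smaller by a factor $\lesssim G^{-2}$ and a remainder $O(N_k^{-n})$. The same holds for the gradient. Hence, by \eqref{time},
\[\norm{\nabla z(t)}_{L^\infty}^2\ge c\,m_kG_k\to\infty .\]
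Let $\varphi$ be this leading term, smoothly cut off to the piece and normalized in $L^2$. Its phase is linear with wave number $\asymp N_k$, and its envelope varies on scales at least $h_k\gg N_k^{-1}$. Thus $\norm\varphi_{H^{-s_0}}\le CN_k^{-s_0}$, while $|\int z\bar\varphi|^2\ge c2^{-k}m_k$. Since $\kappa^{s_0}>2$ and $G_k=e^{o(k)}$,
\[\norm{z(t)}_{H^{s_0}}^2\ge c(\kappa^{s_0}/2)^km_{k_0}G_k^{-1/10}\to\infty .\]

(3) On $\B_j$ we have $|z^0|+|\nabla z^0|\le CG_j$ at all times, and $z^0$ is supported in a set of measure at most $G_jh_j=(\kappa/2)^j$. Hence
\[\sup_{t<T}\norm{z^0(t)}_{W^{1,b}}^b\le C^b\sum_{j\ge K_l}G_j^b(\kappa/2)^j\to0\qquad(l\to\infty).\]
By Lemma \ref{flat} and \eqref{close}, $z-z^0\to0$ in $C^1(\bar\Om)$, uniformly in $t$. This completes the proof. \qed

\end{document}
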